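\documentclass[a4paper,reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\PP{\mathcal{P}}
\def\Res{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex moment mapping]{Global injectivity of the complex moment
mapping\\ up to degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real univalent polynomial of degree at most six is determined
by the complex moments of its image. This was known up to degree three. The
proof joins two hypothetical solutions by a family of multiply connected
quadrature domains and counts the sheets of the Schwarz reflection over a
half-plane. A separate argument, based on resultants, shows that a quadrature
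identity of order three, with arbitrary nodes and complex weights, holds for
at most one solid domain.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{complex moments} of a bounded domain $D\subset\C$ are the numbers
$$
M_k=\frac1\pi\iint_D z^k\,dx\,dy,\qquad k\ge0.
$$
They encode the logarithmic potential of $D$ near infinity, and for $k\ge1$
they are conserved by the Hele-Shaw flow \cite{R72}. Whether they determine
$D$ is a planar form of the inverse problem of potential theory. They do among
domains starlike with respect to a common point \cite{Nov}, and they do not
among all Jordan domains \cite{Sak}.

We consider the images $D=P(\DD)$ of the unit disk under polynomials
\begin{equation}\label{p}
P(z)=a_1z+\ldots+a_nz^n,\qquad a_1>0,\quad a_n\ne0,
\end{equation}
univalent in a neighborhood of $\overline\DD$. Here $M_k=0$ for $k\ge n$, and
$M_{n-1}=a_1^n\overline a_n$. Let $\PP_n$ be the class of such polynomials
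with real coefficients. The \emph{moment mapping} is
$$
\mu:\PP_n\to\R^n,\qquad \mu(P)=(M_0,\ldots,M_{n-1}).
$$

B.~Gustafsson \cite{G84} proved that $\mu$ is locally injective, and
O.~Kuznetsova and V.~Tkachev \cite{KT} computed its Jacobian, confirming a
conjecture of C.~Ullemar. Global injectivity was proved by Ullemar \cite{Ul}
for $n=3$ and is stated in \cite{KT} as an open question for $n\ge4$. We know
of no published solution in any of these degrees. Two things make the question
hard: the class $\PP_n$ has no convenient description, and for locally
univalent polynomials the statement is already false when $n=3$.

Our main result settles three more degrees without describing $\PP_n$.

\begin{theorem}[Global Injectivity]\label{th1}
The mapping $\mu$ is injective on $\PP_n$ for $n\le6$. It is also injective on
the set of $P\in\PP_7$ with $a_7<0$.
\end{theorem}

\begin{corollary}
For $n\le6$ the moments $M_0,\ldots,M_{n-1}$ are global real analytic
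coordinates on $\PP_n$.
\end{corollary}

\begin{proof}
The set $\PP_n$ is open in $\R^n$, and the Jacobian of $\mu$ does not vanish
on it by \cite{KT}.
\end{proof}

In the first of the new degrees, complex competitors are excluded as well.

\begin{theorem}[Real Moments]\label{th2}
Let $P$ be a polynomial \eqref{p} with complex coefficients, univalent in a
neighborhood of $\overline\DD$, and let $n\le4$. If the moments of $P(\DD)$
are real, then $P\in\PP_n$.
\end{theorem}

Polynomial images of the disk are special cases of \emph{quadrature domains},
that is, bounded domains for which
\begin{equation}\label{qi}
\frac1\pi\iint_D g\,dx\,dy=\sum_{k}\sum_{j=0}^{n_k-1}c_{kj}\,g^{(j)}(z_k)
\end{equation}
holds for all integrable analytic $g$. Here the finitely many nodes $z_k$ lie
in $D$, $c_{k,n_k-1}\ne0$, and $n=\sum n_k$ is the \emph{order}. A domain is
\emph{solid} if its exterior is connected and has the same boundary as the
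domain. The uniqueness of a solid domain satisfying \eqref{qi} is discussed in
\cite{G90,AHT,GM}. It is classical for $n\le2$ \cite{AS,G88}, and Y.~Ameur,
M.~Helmer and F.~Tellander \cite{AHT} treated particular identities of low
order by computer algebra. We settle order three completely.

\begin{theorem}[Order Three]\label{th3}
Two simply connected domains which satisfy the same identity \eqref{qi} of
order $n\le3$ coincide up to a set of zero area. In particular, at most one
solid domain satisfies it.
\end{theorem}

The proof of Theorem~\ref{th1} borrows two ideas. The least upper bound of two
quadrature domains is due to Gustafsson \cite{G90}. Counting the holes of a
quadrature domain by iterating its Schwarz reflection is due to S.-Y.~Lee and
N.~Makarov \cite{LM}, following D.~Khavinson and G.~\'Swi\c{a}tek \cite{KSw}.
We localize the first construction to nodal domains and carry out the count in
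a half-plane. A hole off the real axis then uses two sheets of the reflection,
and by the Denjoy--Wolff theorem a hole on the axis uses one. We show that two
distinct solutions would need three sheets, whereas only $m-1$ are available,
where
\begin{equation}\label{m}
m=\lceil n/2\rceil\quad\text{if }a_n>0,\qquad
m=\lfloor n/2\rfloor\quad\text{if }a_n<0.
\end{equation}
The hypothesis of Theorem~\ref{th1} says exactly that $m\le3$. The count gives
no contradiction for $m\ge4$, and this paper does not decide the remaining
degrees.

\section{Preliminary results}\label{sec:prelim}

We write $z=x+iy$ and $\widehat\R=\R\cup\{\infty\}$, and denote the open
half-planes $\pm y>0$ by $\C^\pm$. Symmetry always refers to the real axis.

In Sections~\ref{sec:prelim}--\ref{sec:proof} we fix distinct
$P_1,P_2\in\PP_n$, $n\ge2$, with the same moments, and put $M=M_{n-1}$. The
sets $D_j=P_j(\DD)$ are distinct symmetric Jordan domains with analytic
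boundaries, and $D_j\cap\R=(l_j,r_j)\ni0$. Let $\chi_j$ be the characteristic
function of $D_j$, and let
$$
u_j(z)=\frac1{2\pi}\iint_{D_j}\log|z-\zeta|\,dA(\zeta)
-\frac12\Bigl(M_0\log|z|-\re\sum_{k=1}^{n-1}\frac{M_k}{kz^k}\Bigr).
$$
Away from the origin $u_j$ is $C^1$ and $\Delta u_j=\chi_j$. It vanishes near
infinity, and therefore vanishes with its gradient on $\C\setminus D_j$. Its
second inner normal derivative on $\partial D_j$ thus equals $1$. Hence there
is an open set $O_j\supset\C\setminus D_j$, $0\notin O_j$, such that $u_j>0$
in $O_j\cap D_j$.

The difference $v=u_2-u_1$ is a symmetric $C^1$ function on $\C$ with compact
support, and $\Delta v=\chi_2-\chi_1$. It takes both signs. Indeed, the areas
of the domains are equal, so $D_1\not\subset\overline D_2$. The connected set
$\C\setminus\overline D_2$ therefore meets $\partial D_1$, and $v=-u_1<0$ at
nearby points of $D_1$. Positive values are found in the same way.

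We shall use two known facts about the solutions of
\begin{equation}\label{obs}
h\ge0,\qquad \Delta h=\chi_{\{h>0\}}
\end{equation}
in a disk $B$.

\smallskip
(A) The free boundary $B\cap\partial\{h>0\}$ has zero area. If $z$ lies in the
closure of $\{h>0\}$ and $B(z,\rho)\subset B$, then
$\sup_{B(z,\rho)}h\ge\rho^2/4$. See \cite{Caf}.

\smallskip
(B) Let $h_s$, $0\le s\le1$, be solutions which are jointly continuous on
$\overline B\times[0,1]$ and nondecreasing in $s$. Suppose that for every $s$
and every compact $E\subset\partial B\cap\{h_s>0\}$ there is $\kappa>0$ with
$h_{s'}-h_s\ge\kappa(s'-s)$ on $E$ for all $s'>s$. Then for almost every $s$
all free boundary points of $h_s$ are regular. This is the planar case of
\cite[Theorem~1.1]{FRS}, and goes back to \cite{Mon}. Near a regular point the
free boundary is an analytic arc with $\{h_s>0\}$ on exactly one side
\cite{Caf,KN}.

\section{A family of quadrature domains}\label{sec:family}

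Let $N$ be either empty or a component of $\{v>0\}$ which meets $\R$. Given
$c\ge0$, put $\gamma=0$ on $N$ and $\gamma=c$ elsewhere, and set
$$
\varphi_c=\max(v-\gamma,0).
$$
This function is Lipschitz and symmetric, and $\Delta\varphi_c\ge-1$. For
$0\le s\le1$ let $w=w_{c,s}$ be the least lower semicontinuous function with
\begin{equation}\label{w}
w\ge\varphi_c,\qquad \Delta w\le1-\chi_1-s\delta_0 .
\end{equation}

One compactly supported function satisfies \eqref{w} for all $c,s$. To
construct it, choose $\rho$ with $D_1\cup D_2\subset B(0,\rho)$ and a large
$R$. Take $\frac14(|z|^2-R^2)-\frac12R^2\log(|z|/R)$ for $\rho\le|z|\le R$,
zero for $|z|\ge R$, and the matching constant plus
$\frac1{2\pi}\log(\rho/|z|)$ for $|z|\le\rho$.

Thus $w$ is supported in a fixed disk. If $G$ is the Green function of a larger
disk, with $\Delta G=-\delta_0$, then $w-sG$ solves an ordinary obstacle
problem there. By the standard theory \cite{KS}, the second inequality in
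\eqref{w} is an equality where $w>\varphi_c$, and
$|\Delta w+s\delta_0|\le1$ everywhere. By minimality, $w$ is symmetric,
increases with $s$, decreases with $c$, and satisfies
$$
|w_{c,s}-w_{c',s'}|\le|c-c'|+|s-s'|G
$$
in that disk. Consequently $w+\frac{s}{2\pi}\log|z|$ belongs to $W^{2,p}_{loc}$
for all finite $p$, and depends continuously on $(c,s)$ in $C^1_{loc}$.

Put $u=u_1+w$, and define the \emph{passive} and \emph{active} sets
$$
K^p=\{z\notin D_1:\ w(z)=0\},\qquad
K^a=\{z\notin D_2:\ w(z)=\varphi_c(z)>0\}.
$$
Let $K=K^p\cup K^a$ and $\Omega=\C\setminus K$. We write $K^p(c,s)$, and so on,
when the parameters matter.

\begin{lemma}\label{l:family}
{\rm(a)} The sets $K^p$ and $K^a$ are closed and disjoint,
$K^a\subset D_1\setminus D_2$, and $\Omega$ is a bounded symmetric domain
containing $0$. We have $\Delta u=1$ in $\Omega\setminus\{0\}$, and every point
of $K$ is a local minimum of $u$.

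{\rm(b)} If $s=0$ and $\varphi_c\not\equiv0$, then $K^a$ has interior points.

{\rm(c)} Let $(c,s)\to(c_0,0)$. A compact subset of the interior of
$K^p(c_0,0)$ eventually lies in the interior of $K^p(c,s)$. If
$\varphi_{c_0}\not\equiv0$, then every limit of points of $K^p(c,s)$ lies in
$K^p(c_0,0)$. Both statements also hold for $K^a$.

{\rm(d)} For fixed $c$ the sets $K^p$ and $K^a$ decrease as $s$ increases. For
almost every $s$, $\partial\Omega$ is a finite union of disjoint analytic
Jordan curves.
\end{lemma}

\begin{proof}
(a) On $K^a$ we have $u_1=-v<0$, so $K^a$ lies in the compact subset
$\C\setminus(O_1\cup D_2)$ of $D_1$. The function $w\ge0$ is superharmonic in
$D_1$, hence positive or identically zero there. In both cases $K^a$ is closed.

Away from $0$ we have $\Delta u=1$ where $w>\varphi_c$. Moreover,
$\Delta u=\chi_1$ a.e.\ on $\{w=0\}$, and $\Delta u=\chi_2$ a.e.\ on
$\{w=\varphi_c>0\}$. Thus $\Delta u=\chi_\Omega$ in $\C\setminus\{0\}$. In
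$O_1$ the function $u=u_1+w$ is a sum of nonnegative terms and vanishes exactly
on $K$. In $O_2\cap\{\varphi_c>0\}$ the same is true of
$u+\gamma=u_2+(w-\varphi_c)$, and $\gamma$ is locally constant. These two open
sets cover $K$, and the two functions solve \eqref{obs} in them. In particular
the points of $K$ are local minima.

On a component of $\Omega$ not containing $0$, the subharmonic function $u$
would attain its maximum at a point of $K$. It would then be constant on an
open subset of $\Omega$, which is impossible. So $\Omega$ is connected.

(b) Otherwise $K^a=D_1\setminus\Omega$ has zero area by (A), and
$\Delta w=\chi_\Omega-\chi_1\ge0$. Having compact support, $w$ vanishes,
contrary to $w\ge\varphi_c$.

(c) Near the given compact set the relevant solution of \eqref{obs} tends
uniformly to zero, and (A) gives the first statement. The second follows from
continuity. For $K^a$ we also use that $w_{c_0,0}>0$ in $D_1$, by (b).

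(d) The monotonicity of the sets follows from that of $w$. For $s'>s$ the
function $w_{c,s'}-w_{c,s}$ is nonnegative, and its Laplacian in $\Omega(c,s)$
is $-(s'-s)\delta_0$. It therefore dominates $s'-s$ times the Green function of
the domain $\Omega(c,s)$ with pole at $0$. Hence (B) applies in every disk
compactly contained in $O_1$ or in $O_2\cap\{\varphi_c>0\}$. These sets do not
depend on $s$, and countably many such disks cover them.
\end{proof}

A pair $(c,s)$ with the last property in (d) will be called \emph{regular}.

When $c=0$, conditions \eqref{w} are equivalent to
$$
u-u_j\ge0,\qquad \Delta(u-u_j)\le1-\chi_j-s\delta_0,\qquad j=1,2.
$$
So $u$ does not depend on $N$ or on the order of $D_1,D_2$. Since $u>u_j$ in
$D_j$, the same holds for the set
\begin{equation}\label{K0}
K(0,s)=\{z\notin D_1:u=u_1\}\cup\{z\notin D_2:u=u_2\}.
\end{equation}

\section{The Schwarz reflection over a half-plane}

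Put
$$
F(z)=z-2(u_x+iu_y),\qquad S=\overline F .
$$
Then $F$ is the identity on $K$, and $S$ is holomorphic in
$\Omega\setminus\{0\}$. Thus $F$ is the Schwarz reflection of $\Omega$, extended
by the identity. Uniformly in the parameters,
\begin{equation}\label{pole}
S(z)=Mz^{-n}+O(|z|^{1-n}),\qquad z\to0.
\end{equation}
With $F(0)=F(\infty)=\infty$, the map $F$ is continuous on the sphere and sends
$\widehat\R$ into itself. It depends continuously on $(c,s)$, uniformly on
compact subsets of $\C\setminus\{0\}$.

The components of $\{z\in\C^+:\im F>0\}$ and of $\{z\in\C^+:\im F<0\}$ will be
called \emph{positive} and \emph{negative cells}. Let $U_\infty$ be the
unbounded positive cell. We also fix the $n$ short \emph{rays}
$$
\ell_k=\{te^{i\pi(k-1/2)/n}:0<t\le t_0\},\qquad k=1,\ldots,n.
$$
If $t_0$ is small, then by \eqref{pole} the sign of $\im F$ on $\ell_k$ is that
of $(-1)^{k-1}M$, for all values of the parameters. So positive and negative
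rays alternate, and the number of positive rays is the number $m$ in \eqref{m}.

\begin{lemma}\label{l:deg}
Every negative cell contains a ray, and $S$ maps it properly onto $\C^+$ with
degree equal to the number of its rays. For a positive cell $U$, all points of
$\Omega\cap\C^+$ have the same number $d(U)$ of $F$-preimages in $U$, counted
with multiplicity. This is the number of rays in $U$, less one if $U=U_\infty$.
In particular, $U_\infty$ contains a ray, and
\begin{equation}\label{sum}
\sum_U d(U)=m-1 .
\end{equation}
\end{lemma}

\begin{proof}
The boundary of a cell is mapped into $\widehat\R$. Hence $F$ maps the cell
properly into $\C^+$ or $\C^-$, and has a topological degree. Let $T$ be large.
By \eqref{pole}, the preimages of $-iT$ in $\C^+$ are simple, and there is one
near each negative ray, in the same cell as that ray. A negative cell does not
meet $K$, so $S$ is holomorphic on it. This gives the first statement.

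The preimages of $iT$ in $\C^+$ are $iT$ itself, of index $+1$, and one point
of index $-1$ near each positive ray. On the other hand, all preimages of a
point of $\Omega$ lie in $\Omega$, where $F$ is antiholomorphic. So the degree
of $F$ on $U$ is $-d(U)$, and the rest follows.
\end{proof}

An \emph{upper hole} is a component of $K$ contained in $\C^+$. It lies in a
positive cell. The next lemma adapts the argument of \cite{LM} to cells.

\begin{lemma}\label{l:hole}
Let $(c,s)$ be regular. If a positive cell $U$ contains an upper hole, then
$d(U)\ge2$. If it contains two, then $d(U)\ge3$.
\end{lemma}

\begin{proof}
We begin with a remark. Let $Y$ be a Jordan domain with
$\overline Y\subset\C^+$ and $\partial Y\subset\Omega$, and let $X$ be a
component of $F^{-1}(Y)\cap\C^+$. As in Lemma~\ref{l:deg}, all points of
$Y\cap\Omega$ have the same number of preimages in $X$. This number, the degree
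of $X$, is positive, because points of $X$ near $\partial X$ are mapped into
$\Omega$. Moreover, \emph{$X$ is simply connected}. Indeed, if
$\Gamma\subset X$ is a Jordan curve, then $F(\Gamma)$ has winding number zero
about every $p\in\partial Y$. All preimages of $p$ have negative index, so none
lies inside $\Gamma$. Hence $F$ maps the inside of $\Gamma$ into $Y$.

Let $H\subset U$ be an upper hole. It is a closed Jordan domain with analytic
boundary, and just outside $H$ the map $F$ is the reflection in $\partial H$.
We can therefore choose a smooth Jordan domain $Y_0\supset H$ with
$\overline Y_0\subset\C^+$ and $F(\overline Y_0)\subset H$. We may require that
$\partial Y_0$ avoid the countably many forward images of critical points. Let
$Y_{j+1}$ be the component of $F^{-1}(Y_j)\cap\C^+$ containing $H$.

Every point of $\overline Y_j$ is eventually mapped into $H$, while points of
$K$ are fixed. Hence $\overline Y_j\cap K=H$. By induction and the remark, the
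$Y_j$ are smooth Jordan domains in $U$, and $\overline Y_j\subset Y_{j+1}$.

Suppose that every $Y_{j+1}$ has degree one over $Y_j$. Then $F$ maps the
annulus $Y_{j+1}\setminus\overline Y_j$ anticonformally onto
$Y_j\setminus\overline Y_{j-1}$ for $j\ge1$. We get infinitely many disjoint
annuli of equal modulus separating $H$ from $\R$. This is impossible, since
$\C^+\setminus H$ has finite modulus. So some $Y_{j+1}$ has degree at least
two, and $d(U)\ge2$.

Now suppose that $d(U)=2$ and that $U$ contains two upper holes. The above
gives Jordan domains $Z,Z'$ around them with disjoint closures, such that
$F^{-1}(Z)\cap U$ and $F^{-1}(Z')\cap U$ are Jordan domains. The set
$\Omega\cap\C^+$ is connected, since $\Omega$ is connected and symmetric. Join
$Z$ to $Z'$ by a thin strip in this set, free of critical values, to obtain a
single Jordan domain $Y$. Then $F^{-1}(Y)\cap U$ consists of two disjoint
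Jordan domains joined by two disjoint strips. This contradicts the remark.
\end{proof}

Call an interior point of $K$ an \emph{upper point} if it lies in an upper
hole. By Lemma~\ref{l:family}(c) and (d), an upper point at $(c,0)$ remains one
at $(c,s)$ for small $s$, and points of different holes remain in different
holes. Choosing $(c,s)$ regular, we obtain from Lemma~\ref{l:hole} and
\eqref{sum}:

\begin{corollary}\label{c:hole}
Let $s=0$. If $m\le2$, there are no upper points. If $m=3$, all upper points
lie in the same component of $K$.
\end{corollary}

\section{Passes and fences}

A \emph{pass} is a real point $x\in\Omega\setminus\{0\}$ with $S(x)=x$ and
$S'(x)\ge1$. A small upper half-disk centered at a pass $x$ lies in a negative
cell, which we call the cell of $x$. On the real axis $S=x-2u_x$. So every
local maximum of $u|_\R$ in $\Omega\setminus\{0\}$ is a pass.

\begin{lemma}\label{l:dw}
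A negative cell $W$ with only one ray is the cell of at most one pass.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:deg}, the inverse of $S|_W$ is a holomorphic self-map $g$ of
$\C^+$, and it is not the identity. If $W$ is the cell of $x$, then $g$ extends
across $x$, with $g(x)=x$ and $0<g'(x)\le1$. By the Denjoy--Wolff theorem and
Julia's lemma there is at most one such point.
\end{proof}

A \emph{descent} is a path which leaves a pass vertically, runs in the cell of
that pass, and ends at $0$ along a ray. We close it up in one of two ways: by
the segment from its starting point to $0$, or by a second descent starting on
the same side of $0$ together with the segment between the two starting points.
The resulting closed curve is a \emph{fence} if its winding number about some
positive ray is nonzero. The segment is the \emph{base} of the fence.

\begin{lemma}\label{l:fence}
Let $\alpha<x_0<\beta\le0$, where $\alpha,x_0\in K$ and
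$[\alpha,x_0]\not\subset K$. Suppose that either $\beta=0$, or $\beta\in K$ and
$[x_0,\beta]\not\subset K$. Then there is a fence with base in
$(\alpha,\beta)\cup\{0\}$. The mirror statement holds on the positive
half-axis.
\end{lemma}

\begin{proof}
There is a pass $x'\in(\alpha,x_0)$. If $u$ is constant on $[\alpha,x_0]$, any
point of $\Omega$ in this segment will do. Otherwise take a relative boundary
point of the set where $u|_{[\alpha,x_0]}$ is maximal. It cannot be a local
minimum, so it is not in $K$, and it is a pass.

Suppose first that $\beta=0$ and that the ray $\ell_n$, the one nearest to the
negative axis, is positive. Any descent from $x'$ ends along some $\ell_k$ with
$k<n$. Closed up by $[x',0]$, it has winding number $\pm1$ about $\ell_n$.

In the remaining cases there is a second pass $x''\in(x_0,\beta)$, found in the
same way. Here, if $\beta=0$, the ray $\ell_n$ is negative, and \eqref{pole}
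gives $u(x)\to-\infty$ as $x\to0^-$. By Lemmas~\ref{l:deg} and~\ref{l:dw} we
can choose descents from $x'$ and $x''$ which end along different negative
rays. Close them up by $[x',x'']$. The curve lies in $\overline{\C^+}$, so near
$0$ its winding number is zero outside the angle between these rays and $\pm1$
inside it. That angle contains a positive ray.
\end{proof}

\begin{lemma}\label{l:stable}
Let $\Lambda$ be a fence at $(c_0,0)$, where $\varphi_{c_0}\not\equiv0$. For
all $(c,s)$ near $(c_0,0)$, the set $\Lambda\cap\C^+$ lies in negative cells,
and the winding number of $\Lambda$ is nonzero on some positive cell $U$ with
$d(U)\ge1$.
\end{lemma}

\begin{proof}
On the rays the sign of $\im F$ does not depend on the parameters. By
Lemma~\ref{l:family}(c), a small disk about the starting point of a descent
remains in $\Omega$. There $S$ varies continuously, so $\re S'>0$ persists, and
with it the inequality $\im F<0$ on the initial vertical segment. The rest of
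each descent is a compact set on which $\im F<0$. This proves the first claim.

Hence the winding number is constant on each positive cell, and it is zero on
$U_\infty$. The cell containing the positive ray enclosed by $\Lambda$ is thus
different from $U_\infty$, and has $d\ge1$ by Lemma~\ref{l:deg}.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec:proof}

\begin{lemma}\label{l:close}
If $m\le3$, then $K(0,0)$ has no upper points.
\end{lemma}

\begin{proof}
Suppose that $a$ is an upper point. By \eqref{K0}, exchanging $D_1$ and $D_2$
if necessary, we may assume that $a$ is interior to $K^p(0,0)$. Take
$N=\emptyset$ and $s=0$. The sets $K^p(c,0)$ increase with $c$, so $a$ is
interior to all of them. Let $C_c$ be the component of $K^p(c,0)$ containing
$a$, and put
$$
c^*=\inf\{c\ge0:\ C_c\cap\R\ne\emptyset\}.
$$
At $c=\max v$ we have $w=0$, and $a$ can be joined to $\R$ by a path outside
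$\overline D_1$. By Lemma~\ref{l:family}(c) this path remains in $K^p$ for
slightly smaller $c$. Hence $c^*<\max v$, and $\varphi_{c^*}\not\equiv0$.
Further, $K^p(c^*,0)=\bigcap_{c>c^*}K^p(c,0)$, so $C_{c^*}$ meets $\R$ by
compactness. In particular $c^*>0$.

For $c<c^*$ the point $a$ is an upper point. The set $K^a(c,0)$ has interior
points, and by Corollary~\ref{c:hole} none of them is an upper point. Being
symmetric, $K^a(c,0)$ therefore meets $\R$. Letting $c\to c^*$, we find a real
point $x_0\in K^a(c^*,0)$. We may suppose that $x_0<0$, the other case being
its mirror image.

At $(c^*,0)$, let $\alpha$ be the nearest point of $K^p\cap\R$ to the left of
$x_0$. Let $\beta$ be the nearest point of $K^p\cap\R$ in $(x_0,0)$, or $0$ if
there is none. Since $K^p$ and $K^a$ are closed and disjoint,
Lemma~\ref{l:fence} applies. It gives a fence $\Lambda$ disjoint from $K^p$.
The connected set $C_{c^*}$ avoids $\Lambda$ and contains a real point, at
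which the winding number of $\Lambda$ is zero. So the winding number about $a$
is zero.

Now choose $c<c^*$ close to $c^*$, and then a small $s$ such that $(c,s)$ is
regular. The point $a$ lies in an upper hole, so its cell has $d\ge2$ by
Lemma~\ref{l:hole}. By Lemma~\ref{l:stable} there is a cell with $d\ge1$ on
which the winding number is nonzero, and it is therefore a different cell. This
contradicts \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The case $n=1$ is trivial. Suppose that $P_1\ne P_2$ are as in
Section~\ref{sec:prelim} and that $m\le3$.

\emph{Step 1: two real points.} By Lemmas~\ref{l:family}(b) and~\ref{l:close},
$K^a(0,0)$ contains a real point $x_1\in D_1\setminus D_2$, and $v(x_1)>0$.
Exchanging the domains gives a real point $x_2\in D_2\setminus D_1$ with
$v(x_2)<0$ and $u(x_2)=u_1(x_2)$. These points lie on opposite sides of $0$.
After renumbering,
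$$
l_2<x_2\le l_1<0<r_2\le x_1<r_1 .
$$

\emph{Step 2: a nodal domain.} Since $u_j>0$ in $O_j\cap D_j$, there are
$y_2\in(l_2,x_2)$ and $y_1\in(x_1,r_1)$ such that $v>0$ on $(l_2,y_2]$ and
$v<0$ on $[y_1,r_1)$. Let $N$ be the component of $\{v>0\}$ containing $y_2$,
and $N^-$ the component of $\{v<0\}$ containing $y_1$. Both are symmetric.

A real point $p\in N\setminus D_2$ must lie in $[r_2,y_1)$, and a real point
$q\in N^-\setminus D_1$ must lie in $(y_2,l_1]$. If both existed, we would have
$y_2<q<p<y_1$. By symmetry we could join $y_2$ to $p$ in $N$, and $q$ to $y_1$
in $N^-$, by paths in $\overline{\C^+}$. Such paths must meet, which is absurd.
If necessary we exchange the domains and replace $P_j(z)$ by $-P_j(-z)$; this
does not change $m$. We may thus assume that
\begin{equation}\label{N}
N\cap\R\subset D_2 .
\end{equation}

\emph{Step 3: the choice of $c$.} Use this $N$ in Section~\ref{sec:family},
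with $s=0$. Then $\varphi_c\not\equiv0$ for all $c$. Split $K^a$ into the
compact sets $A'=K^a\cap N$ and $A''=K^a\setminus N$. By \eqref{N}, $A'$ does
not meet $\R$. Hence, if $A'$ has interior points, it contains an upper point.

Let $T'$ and $T''$ be the sets of $c\ge0$ for which $A'$, respectively $A''$,
has interior points. By Lemma~\ref{l:family}(b) and (c), they are relatively
open and cover $[0,\infty)$. By Lemma~\ref{l:close}, $0\notin T'$. For large
$c$ the set $A''$ is empty, so $c\notin T''$. Thus both sets are nonempty, and
we can fix $c\in T'\cap T''$.

\emph{Step 4: the count.} For this $c$ there is an upper point $a\in A'$. By
Corollary~\ref{c:hole}, $A''$ contains no upper point, so it contains a real
point. This point lies in $[r_2,r_1)$. Lemma~\ref{l:fence}, with a distant
point of $K^p$ as $\alpha$ and with $\beta=0$, gives a fence $\Lambda_+$ based
on the positive half-axis.

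On the negative side, $x_2\in K^p$ because $0\le w_{c,0}\le w_{0,0}$. On the
other hand $y_2\notin K$, since $y_2\in D_2$ and $w(y_2)\ge v(y_2)>0$. So
Lemma~\ref{l:fence}, with $x_0=x_2$ and $\beta=0$, gives a fence $\Lambda_-$
based on the negative half-axis.

Choose a small $s$ such that $(c,s)$ is regular. By Lemma~\ref{l:stable}, the
fences wind about positive cells $U_+$ and $U_-$ with $d(U_\pm)\ge1$. These
cells are different. Indeed, $U_\infty$ contains a ray, hence a simple path
from $0$ to $\infty$. The path divides $\C^+$ into two parts and meets the
fences only at $0$. So $U_+$ lies in the right part and $U_-$ in the left part.

Finally, $a$ lies in an upper hole, so some cell has $d\ge2$. Whether or not it
is one of $U_\pm$, we obtain $\sum d(U)\ge3$. This contradicts \eqref{sum} and
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We may assume that $n\ge2$. Suppose that $D_1=P(\DD)$ is not symmetric, and let
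$D_2$ be its mirror image. The two domains have the same moments, and $M$ is
real. Take $N=\emptyset$ and $c=0$.

In Lemmas~\ref{l:family}--\ref{l:hole} the symmetry of the domains was used
only to make $u$ and $K$ symmetric. Here they are symmetric again, because for
$c=0$ they do not depend on the order of $D_1,D_2$. The function $v$ is now odd
in $y$, so $K^a\subset\{v>0\}$ does not meet $\R$. By Lemma~\ref{l:family}(b)
and the symmetry of $K$, there is an upper point at $s=0$. Since $m\le2$, this
contradicts Corollary~\ref{c:hole}. So $P(\DD)$ is symmetric, and $a_1>0$ then
implies that $P$ has real coefficients.
\end{proof}

\section{Resultants and the proof of Theorem \ref{th3}}

Let $D$ be simply connected and satisfy \eqref{qi}. By \cite{AS}, a conformal
map $f:\DD\to D$ is rational of degree $n$. With
$f^*(\zeta)=\overline{f(1/\bar\zeta)}$, the function $f^*\circ f^{-1}$ is
meromorphic in $D$, and the sum of its principal parts is
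$$
r(z)=\sum_{k,j}j!\,c_{kj}(z-z_k)^{-j-1}.
$$
The next lemma is essentially known \cite{G83,G88}. We derive it from the
resultant of a polynomial and its reciprocal, the same resultant that appears
in the Jacobian formula of \cite{KT}.

\begin{lemma}\label{l:Q}
There is a polynomial $Q(z,w)=\overline{Q(\bar w,\bar z)}$ of degree $n$ in
each variable such that $Q(z,\bar z)\le0$ in $D$ and $Q(z,\bar z)\ge0$ outside
$D$. Its coefficients at $w^n$ and $w^{n-1}$ depend only on $r$.
\end{lemma}

\begin{proof}
For $g=g(0)\prod_{j=1}^n(1-\alpha_j\zeta)$ and
$h=h(0)\prod_{k=1}^n(1-\beta_k\zeta)$ put
$$
\Res(g,h)=g(0)^n\,\overline{h(0)}^{\,n}\prod_{j,k}(1-\alpha_j\bar\beta_k)
=g(0)^n\prod_j\overline{h(\bar\alpha_j)} .
$$
This is a polynomial in the coefficients of $g$ and $\bar h$, homogeneous of
degree $n$ in each set, and $\Res(h,g)=\overline{\Res(g,h)}$. Moreover,
\begin{equation}\label{res}
\Res(g,g)=|g(0)|^{2n}\prod_j(1-|\alpha_j|^2)
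\prod_{j<k}|1-\alpha_j\bar\alpha_k|^2 .
\end{equation}
Write $f=A/B$ in lowest terms, with $B=\prod_{k=1}^n(1-\beta_k\zeta)$ and
$|\beta_k|<1$. Then $\Res(B,B)>0$, and we set
$$
Q(z,w)=\Res(A-zB,A-\bar wB)/\Res(B,B).
$$
The polynomial $A-zB$ has exactly one root in $\DD$ if $z\in D$, and none
otherwise. So \eqref{res} gives the signs of $Q(z,\bar z)$.

Let $\zeta_1,\ldots,\zeta_n$ be the solutions of $f(\zeta)=z$ on the sphere.
The second formula for $\Res$ gives
$$
Q(z,w)=p(z)\prod_{j=1}^n\bigl(w-f^*(\zeta_j)\bigr),\qquad
p(z)=\prod_{k=1}^n\bigl(z-f(\bar\beta_k)\bigr).
$$
The points $\bar\beta_k$ are the poles of $f^*$, so
$p(z)=\prod(z-z_k)^{n_k}$. The rational function $\sum_jf^*(\zeta_j)$ of $z$
has the same principal parts as $f^*\circ f^{-1}$, and its value at infinity is
$\sum n_k\bar z_k$. It therefore equals $r(z)+\sum n_k\bar z_k$. This
determines the two leading coefficients.
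\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $D_1,D_2$ satisfy the same identity. Let $Q_1,Q_2$ be their polynomials,
and put $R(z)=Q_2(z,\bar z)-Q_1(z,\bar z)$. By Lemma~\ref{l:Q}, $Q_2-Q_1$ has
degree at most $n-2\le1$ in $w$, and by symmetry also in $z$. Hence
$$
R(z)=\lambda|z|^2+2\re(b\bar z)+\nu,\qquad \lambda,\nu\in\R .
$$
The signs of $Q_1$ and $Q_2$ give
\begin{equation}\label{sign}
(\chi_1-\chi_2)R\ge0 .
\end{equation}

If $R\equiv0$, the domains differ only within the null set
$\{Q_1(z,\bar z)=0\}$. If $R\not\equiv0$ and $\lambda=0$, then $R$ is harmonic,
so $\iint(\chi_1-\chi_2)R=0$ by \eqref{qi}. With \eqref{sign} this gives
$\chi_1=\chi_2$ a.e.

After renumbering, we may now assume that $\lambda>0$. Put $E=\{R\le0\}$. For
$z\in D_2\setminus E$ we have $Q_1(z,\bar z)<Q_2(z,\bar z)\le0$, so
\begin{equation}\label{incl}
D_2\setminus E\subset D_1 .
\end{equation}
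The domains have equal areas. So we are done if $E$ is empty or a point, and we
may suppose that $E$ is a closed disk.

Assume that some $a\in\partial E$ lies outside $D_1\cup D_2$. Since $R(a)=0$,
$$
\frac{R(z)}{|z-a|^2}=\lambda+2\re\frac{\lambda a+b}{z-a}.
$$
This is the real part of an integrable analytic function in each of the two
domains. Its integral against $\chi_1-\chi_2$ vanishes by \eqref{qi}, and
\eqref{sign} again gives $\chi_1=\chi_2$ a.e.

Otherwise $\partial E\subset D_1\cup D_2$. A slightly larger concentric circle
then lies in $D_1\cup D_2$, and hence in $D_1$ by \eqref{incl}. Since $D_1$ is
simply connected, it contains $E$. Thus $D_2\subset D_1$, and the areas are
equal. This proves the first statement.

A solid domain is simply connected and equals the interior of its closure,
which gives the second statement.
\end{proof}

\end{document}
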